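# Circuit codes and robust positioning sequences of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the maximum length of a circuit code of any fixed spread $d$ in the $n$-cube. It is $\Theta_d(2^n/n^{\lfloor (d-1)/2\rfloor})$. The same order holds for binary sequences whose length-$n$ windows are at pairwise Hamming distance at least $d$. Both constructions have polynomial-time encoding and decoding. More generally, for $d\le n^{1/9}$, both objects can be made as large as an optimal error-correcting code up to a factor $2^{O(d)}$. As a consequence, the maximal time of $r$-neighbour bootstrap percolation on the $n$-cube is $\Theta_r(2^n/n)$ for every $r\ge3$.

## 1. Introduction

Write $\operatorname{dist}$ for Hamming distance, and $A_q(n,d)$ for the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$. Put $t=\lfloor (d-1)/2\rfloor$. For fixed $d$, BCH codes and the sphere-packing bound give $A_2(n,d)=\Theta_d(2^n/n^t)$ [13]. We study two classical problems that ask how much is lost when a code has to be traversed one symbol at a time.

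### Previous results

**Circuit codes.** A *circuit code of spread $d$* is a cycle in the hypercube $\{0,1\}^n$ such that any two of its vertices at distance $\delta$ along the cycle have Hamming distance at least $\min(\delta,d)$. Let $K(n,d)$ be the maximum length of such a cycle. Taking every $d$-th vertex gives
$$K(n,d)<d\,(A_2(n,d)+1).$$

The case $d=2$ is Kautz's snake-in-the-box problem [10]. Evdokimov proved $K(n,2)=\Theta(2^n)$ in 1969 [6]; see also [1, 20].

Larger spreads have been studied since the work of Chien, Freiman and Tang [5], Singleton [16] and Klee [11]. Long codes of arbitrary spread were constructed by Preparata and Nievergelt [14] and Evdokimov [7]; see also Byrnes and Spinu [3]. For $d=3$, Evdokimov's bound is within a power of $\log n$ of $2^n/n$ (see [9]). To my knowledge, the order of $K(n,d)$ was not known for any $d\ge 3$.

**Robust positioning sequences.** Let $P_q(n,d)$ be the maximum length of a cyclic $q$-ary sequence whose length-$n$ windows are at pairwise distance at least $d$. Clearly $P_q(n,d)\le A_q(n,d)$. (For the non-cyclic version, our lower bounds still hold and the upper bound increases by $n-1$.) So the binary *redundancy* $n-\log_2P_2(n,d)$ is at least $t\log_2n-O_d(1)$. The constructions for fixed $d$ compare as follows.

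| Source | Redundancy |
|---|---|
| Kumar and Wei [12], non-explicit | about $d\log_2 n$ |
| Berkowitz and Kopparty [2], conditional on a conjecture | $O(d\log n)$ |
| Chee, Dao, Kiah, Ling and Wei [4] | $(3d+6.5)\log_2n+O_d(1)$ |
| Wei [18], as stated in [19] | $(\lceil (d-1)/2\rceil+8)\log_2n+O_d(1)$ |
| **This paper** | $t\log_2n+O_d(1)$, which is optimal |

For $d=3$, Hagita et al. [8] obtained almost optimal sequences, conditional on a conjecture about primitive polynomials.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all large $n$ and all $1\le d\le n^{1/9}$,
$$K(n,d)\ge 2^{-Cd}A_2(n,d).$$
In particular, $K(n,d)=\Theta_d(2^n/n^t)$ for every fixed $d$.

**Theorem 2.** For every $q\ge2$ there is a constant $C_q$ such that, for all large $n$ and all $1\le d\le n^{1/9}$,
$$P_q(n,d)\ge 2^{-C_qd}A_q(n,d).$$
In particular, for fixed $d$ we have $P_q(n,d)=\Theta_{q,d}(A_q(n,d))$ and $P_2(n,d)=\Theta_d(2^n/n^t)$.

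**Theorem 3.** For fixed $d$, there are circuit codes of spread $d$ and binary positioning sequences of distance $d$, both of length $\Omega_d(2^n/n^t)$, for which the following tasks take deterministic time $n^{O_d(1)}$:

* given a position, compute the vertex or window at that position;
* given a word, list all positions whose vertex or window is within distance $t$ of it.

In $r$-neighbour bootstrap percolation, in each round every vertex with at least $r$ infected neighbours becomes infected, and stays so. Let $\mathrm{Time}_r(n)$ be the largest number of rounds needed to infect $\{0,1\}^n$, over all initial sets that eventually infect it. Hartarsky [9] linked this quantity to codes of spread 3 and determined it for $r\geq 3$ up to a polylogarithmic factor. Theorem 1 closes that gap.

**Corollary 4.** For every fixed $r\ge3$, $\mathrm{Time}_r(n)=\Theta_r(2^n/n)$.

The results are asymptotic, and no constants are optimised. The exponent in Theorem 3 depends on $d$, whereas the locating algorithm of [4] is cubic.

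### Method

We take the idea of merging cycles from the plan by which Ta and Vu [17] solved the dual problem for *covering* sequences. They make a good code the state space of a reversible register. They drive the register with a universal sequence in which every correction that might be needed occurs somewhere. They then merge the cycles of the register, which costs only a constant factor because the cycles are long.

For covering, the extra words created by merging are harmless. For packing they are the main obstacle, since a word outside a dense code is typically close to many codewords.

In our register, each codeword $c$ has its own cycle $(c+v_\tau)_{\tau\in\mathbb Z_T}$. A universal schedule reserves a time interval for every possible low-weight difference between codewords, and cycles are merged only in the appropriate interval. All merges in progress at a given time $\tau$ therefore use the same translation, which preserves distances.

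Words belonging to different times must also be kept apart. Writing $\tau$ in a separately protected field would cost an unbounded factor. The main new ingredient is a clock stored in the *majority symbols of blocks of the codeword itself*. It uses a fraction of order $1/T$ of the codewords, and uses each of them $T$ times.

Combining Gray orderings, codes and markers is an established technique [2, 4, 14]. Our marker is a threshold condition rather than a fixed word, which again reduces the loss to a constant.

### Conventions

Let $\Sigma=\mathbb Z_q$. In Sections 2–4, implied constants depend only on $q$, the length $n$ is large, and $d\le n^{1/9}$. The distance between two sets is the minimum distance between their members. The density of $X\subseteq\Sigma^I$ is $\mu(X)=|X|/q^{|I|}$.

A nonempty set $X\subseteq\Sigma^I$ is *star-shaped about $z$* if replacing any one coordinate of a member of $X$ by the corresponding coordinate of $z$ gives a member of $X$. Such a set is connected under single-coordinate changes. Products of star-shaped sets are star-shaped.

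We use the inequalities of Hoeffding and McDiarmid, the Gilbert–Varshamov bound, and the shortening bound
$$A_q(n-j,d)\ge q^{-j}A_q(n,d).\tag{1}$$

## 2. Walking through a code

**Definition.** A *$(d,k)$-tour* of length $N$ in $\Sigma^I$ is a cyclic sequence $(x_s)_{s\in\mathbb Z_N}$ with $\operatorname{dist}(x_s,x_{s+1})\le1$, together with a colouring $\chi$ of $\mathbb Z_N$ by at most $k$ colours, such that
$$s\ne s',\ \chi(s)=\chi(s')\quad\Longrightarrow\quad \operatorname{dist}(\{x_s,x_{s+1}\},\{x_{s'},x_{s'+1}\})\ge d.$$

We construct tours as long as optimal codes, with $k$ independent of the dimension.

### 2.1 The clock

**Lemma 5.** For every integer $D\ge1$ there are positive integers $L,Q=O(D^2)$, with $6\mid Q$, such that the following holds for every $h\ge1$. Let $B$ be a set of $L\sum_{j=1}^hj^4$ coordinates, and put $T=Qq^h$. There are a star-shaped set $S\subseteq\Sigma^B$ with $\mu(S)\ge q^{-h}/2$, and words $v_0,\dots,v_T\in\Sigma^B$ with $v_0=v_T=0$, such that:

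(a) $\operatorname{dist}(v_\tau,v_{\tau+1})\le1$, and $v_\tau=v_{\tau+1}$ whenever $Q\mid\tau$;

(b) if $0\le\tau<\tau'<T$ and $\tau\equiv\tau'\pmod Q$, then $\operatorname{dist}(S+v_\tau,S+v_{\tau'})\ge D$.

*Proof.* Split $B$ into blocks $B_1,\dots,B_h$ with $|B_j|=Lj^4$. Let $\#_a(y)$ be the number of occurrences of the symbol $a$ in $y$. Put
$$S_j=\{y\in\Sigma^{B_j}:\ \#_0(y)\ge\#_a(y)+D\text{ for all }a\ne0\},\qquad S=\prod_{j=1}^h S_j.$$

*Density.* Let $y$ be uniform in $\Sigma^{B_j}$ and let $a\neq a'$. The difference $\#_a(y)-\#_{a'}(y)$ takes any given value with probability $O(|B_j|^{-1/2})$. To see this, condition on $\#_a+\#_{a'}$, which is at least $|B_j|/q$ except with probability $O(1/|B_j|)$, and use the bound on the central binomial coefficient.

So, for some $\gamma=\gamma(q)$, the $q$ counts differ pairwise by at least $D$ with probability at least $1-\gamma D/(\sqrt L\,j^2)$. When they do, $y$ lies in one of the $q$ translates $S_j+a\mathbf 1$. Take $L=\lceil(4\gamma D)^2\rceil$. Then
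$$\mu(S)\ge q^{-h}\prod_{j\ge1}\Bigl(1-\frac1{4j^2}\Bigr)\ge \frac{q^{-h}}2.$$
The set $S$ is star-shaped about $0$.

*Separation.* For $a\ne0$, the function $\#_0-\#_a$ is at least $D$ on $S_j$ and at most $-D$ on $S_j+a\mathbf1$. Changing one coordinate changes it by at most 2. Hence
$$\operatorname{dist}(S_j,S_j+a\mathbf 1)\ge D.\tag{2}$$

*The words $v_\tau$.* Put $Q=306L$ and $Q_j=Qq^{j-1}$. We assign to each coordinate of $B_j$ a residue class modulo $Q_j$, so that all assigned classes are disjoint from each other and from the class $0\bmod Q$.

This can be done greedily in order of increasing $j$, as in the proof of Kraft's inequality. Each earlier class is a union of classes modulo $Q_j$, and the total density required is at most
$$\frac1Q+\sum_{j\ge1}\frac{Lj^4}{Q\,2^{j-1}}=\frac{1+300L}{Q}<1.$$

Let $v_\tau[p]$ be the number, modulo $q$, of integers in $[0,\tau)$ that lie in the class assigned to coordinate $p$. Disjointness gives (a). Since $q$ divides $T/Q_j$ for every $j\le h$, we have $v_T=0$.

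For (b), write $\tau'-\tau=aQ_j$ with $1\le j\le h$ and $q\nmid a$. Then $v_{\tau'}-v_\tau=a\mathbf1$ on $B_j$, and (2) applies. ∎

### 2.2 Merging the cycles

Fix the parameters
$$w=6d,\qquad D=d+2w+2,\qquad k=3qQ=O(d^2),$$
where $L$ and $Q$ come from Lemma 5. Let $f\ge 0$ be an integer; we take $f=0$ until Section 5. Put
$$h=f+\lceil(w+1)\log_q(qn)\rceil,$$
and let $B,S,T,v_\tau$ be as in Lemma 5. For $f=O(d\log n)$ we have
$$|B|\le Lh^5=O(d^7\log^5n).\tag{3}$$

**Proposition 6.** Let $I=B\sqcup J\sqcup F$, with $|F|=f$ and $m=|I|\le n$, and let $W\subseteq\Sigma^J$. Let $(c_i)_{i\in\mathbb Z_M}$ be words of $S\times W\times\Sigma^F$ at pairwise distance at least $d$. Suppose that $c_i$ and $c_{i+1}$ always differ in at most $w$ coordinates outside $F$.

Then there is a $(d,k)$-tour of length $MT$ in $\Sigma^I$ in which the $J$-part of every word is within distance $w$ of $W$.

*Proof.* Number the coordinates of $I$ as $0,\dots,m-1$. List as $\Delta_0,\dots,\Delta_{R-1}$ all words with at most $w$ nonzero entries outside $F$. Then $R\le q^f(qn)^w$, so $QmR\le T$. Define $\alpha(i)$ by $c_{i+1}-c_i=\Delta_{\alpha(i)}$.

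Coordinate $p$ of $\Delta_\alpha$ is scheduled at time $Q(\alpha m+p)$. That is, for $0\le\tau\le T$ we put
$$u_{\alpha,\tau}[p]=\begin{cases}\Delta_\alpha[p]&\text{if }Q(\alpha m+p)<\tau,\\0&\text{otherwise,}\end{cases}$$
and define
$$x_{iT+\tau}=c_i+u_{\alpha(i),\tau}+v_\tau.\tag{4}$$
The right side is $c_i$ at $\tau=0$ and $c_{i+1}$ at $\tau=T$. So (4) defines a cyclic sequence of length $MT$. The assertion about $J$-parts holds because $v_\tau$ is supported on $B$.

Write $s=iT+\tau$ with $0\le\tau<T$. By Lemma 5(a), $x_s$ and $x_{s+1}$ agree outside a single coordinate $p(\tau)$ that *depends only on $\tau$*. If $Q\mid\tau$, take $p(\tau)=(\tau/Q)\bmod m$. Otherwise take the coordinate in which $v_\tau$ and $v_{\tau+1}$ differ, or coordinate $0$ if there is none.

Colour $s$ by
$$\chi(s)=\Bigl(\tau\bmod Q,\ \ \operatorname{sign}\bigl(\lfloor\tau/(Qm)\rfloor-\alpha(i)\bigr),\ \ x_s[p(\tau)]\Bigr).$$
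There are at most $3qQ=k$ colours. Let $s=iT+\tau$ and $s'=i'T+\tau'$ be distinct and have the same colour.

*Case 1: $\tau\ne\tau'$.* The $B$-parts of $x_s$ and $x_{s'}$ are within distance $w$ of $S+v_\tau$ and $S+v_{\tau'}$ respectively. By Lemma 5(b),
$$\operatorname{dist}(x_s,x_{s'})\ge D-2w=d+2.$$
Replacing either word or both by its successor loses at most 2.

*Case 2: $\tau=\tau'$, so $i\ne i'$.* Consider the common sign in the colour.

* If it is negative, both $u$-terms in (4) vanish, so $x_s-x_{s'}=c_i-c_{i'}$.
* If it is zero, then $\alpha(i)=\alpha(i')$. The $u$-terms cancel, so again $x_s-x_{s'}=c_i-c_{i'}$.
* If it is positive, the $u$-terms are $\Delta_{\alpha(i)}$ and $\Delta_{\alpha(i')}$, so $x_s-x_{s'}=c_{i+1}-c_{i'+1}$.

Thus $x_s$ and $x_{s'}$ differ in at least $d$ coordinates. By the third component of the colour, $p(\tau)$ is not one of them. Both steps change only coordinate $p(\tau)$, so all four distances in the definition of a tour are at least $d$. ∎

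### 2.3 Ordering the codewords

The next lemma is due to Sekanina [15]. We recall the construction because Section 5 uses it.

**Lemma 7.** The vertices of a finite tree have a cyclic ordering in which consecutive vertices are at tree distance at most 3.

*Proof.* Root the tree. Define a list $\Lambda(y)$ of the subtree at $y$ recursively: concatenate the lists of the children of $y$, and put $y$ first if its depth is even and last if its depth is odd.

One end of $\Lambda(y)$ is $y$, and the other is $y$ or a child of $y$. Where the lists of two siblings meet, one entry is one of the siblings, and the other entry is within distance 1 of the other sibling. These entries are at distance at most 3. Where $y$ meets a child's list, the distance is at most 2. The two ends of the root's list are at distance at most 1. ∎

**Proposition 8.** Let $I=B\sqcup J$ with $m=|I|\le n$, and let $W\subseteq\Sigma^J$ be star-shaped. There is a $(d,k)$-tour in $\Sigma^I$ whose length $N$ satisfies
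$$6\mid N,\qquad N\ge\mu(W)A_q(m,d),$$
and in which the $J$-part of every word is within distance $w$ of $W$.

*Proof.* Put $G=S\times W$. By averaging, some translate of an optimal code has at least $\mu(G)A_q(m,d)$ words in $G$. Extend these words to an inclusion-maximal code $\mathcal C\subseteq G$ of distance at least $d$.

Every point of $G$ is within distance $d-1$ of $\mathcal C$, and $G$ is connected under single-coordinate changes. Hence the graph on $\mathcal C$ joining words at distance at most $2d-1$ is connected. Lemma 7, applied to a spanning tree, orders $\mathcal C$ cyclically with consecutive distances at most $3(2d-1)\le w$.

Proposition 6 now gives a tour of length
$$N=|\mathcal C|\,Qq^h\ge\tfrac Q2\,\mu(W)A_q(m,d).\qquad∎$$

**Tags.** Since $k=O(d^2)$, the Gilbert–Varshamov bound provides $k$ binary words of length $O(d)$ at pairwise distance at least $d$. Append to each word its complement. We obtain one *tag* for each colour. All tags have the same length $b=O(d)$ and the same weight $b/2$.

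## 3. Circuit codes: proof of Theorem 1

Let $q=2$ and $m=n-1-3(b+d)$. By (3), $|B|\le m$. Apply Proposition 8 with $W=\Sigma^J$ to obtain a $(d,k)$-tour of length $N\ge A_2(m,d)$, with $6\mid N$.

Append one bit to each $x_s$ so that its weight has the parity of $s$. The result is still a $(d,k)$-tour, and consecutive words now differ in exactly one coordinate. Call these $m+1$ coordinates the *data*.

Split the remaining coordinates into three *registers* of $b$ bits and three *guards* of $d$ bits, both indexed by $\mathbb Z_3$. Step $s$ uses the register and guard with index $s\bmod3$. Define three operations, each performed one bit flip at a time.

* $\mathrm{move}(s)$ changes the data from $x_s$ to $x_{s+1}$.
* $\mathrm{open}(s)$ changes the register from zero to the tag of $\chi(s)$, and then *raises* the guard from $0^d$ to $1^d$.
* $\mathrm{close}(s)$ *lowers* the guard to $0^d$, and then resets the register to zero.

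Start with data $x_0$, with step $0$ already opened, and with the other registers and guards zero. For $s=0,\dots,N-1$, perform
$$\mathrm{move}(s),\quad\mathrm{open}(s+1),\quad\mathrm{close}(s).$$
Since $3\mid N$, this is a closed walk in $\{0,1\}^n$. Its length is $N(1+2d+b)$. At every moment, some guard equals $1^d$.

Let $\Gamma_s$ be the subwalk consisting of
$$\text{raising the guard of }s,\quad \mathrm{close}(s-1),\quad\mathrm{move}(s),\quad\mathrm{open}(s+1),\quad\text{lowering the guard of }s.$$
These subwalks have three properties.

1. Whenever guard $a$ is nonzero, the walk is in some $\Gamma_s$ with $s\equiv a\pmod3$.
2. Throughout $\Gamma_s$, register $s\bmod 3$ holds the tag of $\chi(s)$, and the data is $x_s$ or $x_{s+1}$.
3. If the ends of a subwalk of $\Gamma_s$ have Hamming distance less than $d$, then its length equals that distance.

The first two are immediate from the construction. For the third, note that the three middle operations flip more than $d$ coordinates, each of which is flipped only once in $\Gamma_s$. A subwalk that flips some coordinate twice must contain all of these middle flips.

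Now take two moments at which the vertices $y,y'$ satisfy $\operatorname{dist}(y,y')<d$. Some guard $a$ equals $1^d$ in $y$, so it is nonzero in $y'$. By property 1, the two moments lie in $\Gamma_s$ and $\Gamma_{s'}$ with $s\equiv s'\equiv a\pmod 3$.

By property 2, comparing register $a$ in $y$ and $y'$ gives $\chi(s)=\chi(s')$. Comparing the data then gives $s=s'$. By property 3, the two moments are joined by a subwalk of length $\operatorname{dist}(y,y')$.

In particular, $y=y'$ only if the moments coincide. So the walk is a cycle, and it has spread $d$. By (1), its length is at least
$$A_2(m,d)\ge2^{-O(d)}A_2(n,d).\qquad∎$$

## 4. Positioning sequences: proof of Theorem 2

Write $\operatorname{ones}(x,Z)$ for the number of coordinates in $Z$ at which $x$ has the symbol $1$. Put $g=d+2w+1=O(d)$.

### 4.1 A marker of density about $1/n$

**Lemma 9.** There are integers $\ell=O(d+\log n)$ and $\theta$, and a set $Z\subseteq\{0,\dots,4\ell-1\}$, with the following property. For every $J$ with $Z\subseteq J\subseteq\mathbb Z_n$, there is a star-shaped set $W\subseteq\Sigma^J$ with $\mu(W)\ge2^{-O(d)}/n$ such that every $x\in W$ satisfies
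$$\operatorname{ones}(x,Z)\ge\theta+g,\qquad \operatorname{ones}(x,(Z+j)\cap J)\le\theta\quad\text{for all }j\in\mathbb Z_n\setminus\{0\}.$$

*Proof.* *The threshold.* Let $\pi_a=\Pr[\mathrm{Bin}(10a,1/q)=9a]$. Then $\pi_0=1$ and
$$q^{-10}\pi_{a-1}\le\pi_a\le e^{-3a}.$$
The first inequality follows by prescribing the last ten trials, and the second from Hoeffding's inequality.

Let $a$ be the least integer with $a\ge2g$ and $\pi_a\le1/n$. Then
$$\tfrac1{10}\log_qn\le a=O(d+\log n),\qquad \pi_a\ge q^{-20g}/n.$$
Put $\ell=10a$ and $\theta=9a$, and let $X\sim\mathrm{Bin}(\ell,1/q)$. The ratio
$$\frac{\Pr[X=i+1]}{\Pr[X=i]}=\frac{10a-i}{(i+1)(q-1)}$$
is at most $1/9$ for $\theta\le i\le\ell$. It is at least $1/(20q)$ for $\theta\le i<\theta+g$. Therefore
$$\Pr[X>\theta]\le\frac1{8n},\qquad \Pr[X\ge\theta+g]\ge(20q)^{-g}\pi_a\ge\frac{2^{-O(d)}}n.\tag{5}$$

*The set $Z$.* Take $Z=\{4i+\xi_i:0\le i<\ell\}$, with the $\xi_i$ independent and uniform in $\{0,1,2,3\}$. For an integer $0<j<4\ell$, the overlap $|Z\cap(Z+j)|$ has mean at most $\ell/4$. Changing one $\xi_i$ changes the overlap by at most 2. By McDiarmid's inequality, the overlap exceeds $\ell/2$ with probability at most $e^{-\ell/32}$.

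For large $n$ we have $4\ell e^{-\ell/32}<1$ and $n\ge8\ell$. So we can fix $Z$ such that
$$o_j:=|Z\cap(Z+j)|\le\ell/2\qquad\text{for all }j\in\mathbb Z_n\setminus\{0\}.$$
Fewer than $8\ell$ of the $o_j$ are nonzero.

*The set $W$.* Let $W$ consist of the words $x\in\Sigma^J$ satisfying

(W1) $\operatorname{ones}(x,Z)\ge\theta+g$;

(W2) $o_j+\operatorname{ones}\bigl(x,((Z+j)\cap J)\setminus Z\bigr)\le\theta$ for all $j\ne0$.

These conditions imply the required inequalities. They are preserved when a coordinate in $Z$ is set to $1$, or a coordinate outside $Z$ is set to $0$. So $W$, if nonempty, is star-shaped about the indicator of $Z$.

For uniform $x$, the events (W1) and (W2) depend on disjoint sets of coordinates, so they are independent. A shift with $o_j=0$ violates (W2) with probability at most $1/(8n)$, by (5). For any other shift, the left side of (W2) has mean at most $o_j+(\ell-o_j)/2\le7.5a$. By Hoeffding's inequality, it exceeds $9a$ with probability at most $e^{-0.45a}$.

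Thus (W2) holds with probability at least $7/8-80a\,e^{-0.45a}$, which is at least $1/2$ for large $n$. Together with (5), this gives the density bound. ∎

### 4.2 The sequence

Let
$$E=\{4\ell i:1\le i\le 2b+|B|+f\}.$$
By (3), $4\ell(|E|+1)=O(d^8\log^6n)$, which is less than $n$ for large $n$. So $E\subseteq\mathbb Z_n$ is disjoint from $Z$, and every translate of $Z$ contains at most one element of $E$.

Let $U$ be the first $b$ elements of $E$, and let $V$ be the next $b$. Split the rest of $E$ into $B$ and $F$. Put $J=\mathbb Z_n\setminus E$ and $I=B\sqcup J\sqcup F$, so that $|I|=n-2b$.

Take $W$ from Lemma 9, and take the tour $(x_s)_{s\in\mathbb Z_N}$ from Proposition 8. Let $y_s\in\Sigma^n$ be the word that equals

* $x_s$ on $I$,
* the tag of $\chi(s-1)$ on $U$,
* the tag of $\chi(s)$ on $V$.

Our sequence is the cyclic concatenation $y_0y_1\cdots y_{N-1}$. By (1), its length is
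$$nN\ge n\,\mu(W)A_q(n-2b,d)\ge2^{-O(d)}A_q(n,d).$$

For $0\le j<n$, let $H_{s,j}$ be the word that agrees with $y_{s+1}$ on $[0,j)$ and with $y_s$ on $[j,n)$. The window starting at position $sn+j$ is a rotation of this word: its $p$-th symbol is $H_{s,j}[(p+j)\bmod n]$. Since $x_s$ and $x_{s+1}$ differ in at most one coordinate,
$$H_{s,j}|_I\in\{x_s,x_{s+1}\}.\tag{6}$$

We compare the windows at two distinct positions $sn+j$ and $s'n+j'$.

*Case 1: $j\ne j'$.* By (6), every word $H=H_{s,j}$ has $J$-part within distance $w$ of $W$. Hence
$$\operatorname{ones}(H,Z)\ge\theta+g-w,\qquad\operatorname{ones}(H,Z+i)\le\theta+w+1\quad(i\ne0).$$
The extra $1$ accounts for a possible element of $E$.

On the index set $Z-j$, the first window has $\operatorname{ones}(H_{s,j},Z)$ ones, and the second has $\operatorname{ones}(H_{s',j'},Z+j'-j)$ ones. So their distance is at least $g-2w-1=d$.

*Case 2: $j=j'$, so $s\ne s'$.* The distance between the windows equals $\operatorname{dist}(H_{s,j},H_{s',j})$. If $j\le\min V$, these two words carry the tags of $\chi(s)$ and $\chi(s')$ on $V$. Otherwise $j>\max U$, and they carry those tags on $U$.

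If $\chi(s)\ne\chi(s')$, the tags give distance at least $d$. If $\chi(s)=\chi(s')$, then (6) and the definition of a tour give distance at least $d$. ∎

## 5. Algorithms: proof of Theorem 3

Fix $d$, let $q=2$, and put $f=t\lceil\log_2(n+1)\rceil+1$. We replace Proposition 8 by an explicit version. Now $I=B\sqcup J\sqcup F$, and $W$ is either $\Sigma^J$ or the set from Lemma 9.

**The explicit tour.** A shortened extended BCH code, or a subcode of it, gives a binary linear code of length $m=|I|$, dimension $m-f$ and distance at least $2t+2\ge d$ [13]. It can be constructed in polynomial time. Arrange its coordinates so that $B\cup J$ is an information set.

The set $G=S\times W$ is star-shaped about a known word $z$. Make $G$ a tree with root $z$: the parent of $x\ne z$ is obtained by resetting the last coordinate in which $x$ differs from $z$. Order $G$ by Lemma 7, with children taken in lexicographic order. Let $c_i$ be the codeword whose information part is the $i$-th element of $G$.

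Consecutive $c_i$ differ in at most 3 coordinates outside $F$. So Proposition 6 gives a tour of length
$$N=|G|\,T\ge\mu(W)2^{m-f},\qquad 6\mid N.$$
With this tour, Sections 3 and 4 give a circuit code and a positioning sequence of length $\Omega_d(2^{n-f})=\Omega_d(2^n/n^t)$.

**Preprocessing.** Both $h$ and $\ell$ are $O_d(\log n)$, so $T$, $R$ and $2^\ell$ are polynomial in $n$. Hence the clock and the list $(\Delta_\alpha)$ can be tabulated, and $Z$ can be found by exhaustive search, in polynomial time.

**Ranking in $G$.** We can count in polynomial time the members of $G$ that take prescribed values on any given set of coordinates. The count is a product of counts for the sets $S_j$ and for $W$.

* For $S_j$, the count is a sum of binomial coefficients.
* For the set $W$ of Lemma 9, each defining condition involves at most $4\ell$ cyclically consecutive positions. A left-to-right dynamic program that remembers the first $4\ell$ and the latest $4\ell$ bits has polynomially many states.

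The subtree at $x\neq z$ consists exactly of the members of $G$ that agree with $x$ up to and including the last coordinate where $x$ differs from $z$. So subtree sizes are computable in polynomial time.

Every subtree occupies an interval in the ordering of Lemma 7. The depth of the tree and the number of children of each vertex are at most $n$. Descending from the root therefore computes $c_i$ from $i$, and $i$ from $c_i$, in polynomial time.

**Encoding.** Formula (4) now gives $x_s$ and $\chi(s)$ for any $s$. Each step $s$ accounts for exactly $n$ positions of the sequence, or exactly $1+2d+b$ positions of the circuit. So the window or vertex at any position can be computed in polynomial time.

**Decoding.** Suppose that the given word is within distance $t$ of a window or vertex belonging to step $s=iT+\tau$. Then $x_s$ is within distance $t+1$ of the $I$-part of one of the $n$ rotations of the given word. (For the circuit, no rotation is needed.) This leaves polynomially many candidates for $x_s$.

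For each candidate and each pair $(\alpha,\tau)$, test whether the information part of $x_s-u_{\alpha,\tau}-v_\tau$ lies in $G$. If it does, compute its rank $i$. This gives a list of polynomial size that contains every possible $s$. Generate the windows or vertices belonging to the steps on this list, and keep those within distance $t$ of the given word. ∎

For the positioning sequence, at most one position is returned. For the circuit, all returned positions are within $2t$ of each other along the cycle.

## 6. Bootstrap percolation: proof of Corollary 4

The reduction to spread 3 and the upper bound are due to Hartarsky [9]. We give versions of both, so that the corollary depends only on Theorem 1.

### Lower bound

Fully infecting one facet shows that $\mathrm{Time}_{r+1}(n+1)\ge\mathrm{Time}_r(n)$. So it suffices to treat $r=3$.

By Theorem 1, $\{0,1\}^{n-7}$ contains a circuit of spread 3 and length $2\lambda=\Omega(2^n/n)$. Let $P=(p_0,\dots,p_\lambda)$ be half of it. This path is induced. No vertex has three neighbours on $P$, since their indices would differ pairwise by exactly 2.

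*A slow process.* Put $\nu=n-2$ and
$$Y=\{0,1\}^\nu=\{0,1\}^3\times\{0,1\}^{n-7}\times\{0,1\}^2.$$
Define
$$A=\bigl(\{000\}\times P\times\{10,01\}\bigr)\cup\{(000,p_0,00)\},\qquad \bar A=\{000\}\times P\times\{00,10,01\}.$$
Every vertex of $Y\setminus\bar A$ has at most two neighbours in $\bar A$. So the 3-neighbour process on $Y$ started from $A$ infects exactly the vertex $(000,p_i,00)$ in round $i$, for $1\le i\le\lambda$.

Translate $Y$ so that the last of these vertices is $0$. The set $\bar A$ still vanishes on coordinates $1,2,3$.

*A trigger.* Write $e_i$ for the unit vectors. Let $X\subseteq Y$ consist of
$$e_1,\qquad e_2+e_3,\qquad e_1+e_2+e_{2i}+e_{2i+1}\quad(2\le i\le(\nu-1)/2),$$
together with $e_1+e_3+e_{\nu-1}+e_\nu$ if $\nu$ is even. The points of $X$ are at pairwise distance at least 3. Also, $X$ is disjoint from $\bar A$, and $\operatorname{dist}(X,\bar A\setminus\{0\})\ge2$.

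Under the 2-neighbour rule, an infected subcube and an infected point within distance 2 of it infect the smallest subcube containing both. Applying this to the points of $X$ in order shows that $X\cup\{0\}$ infects all of $Y$ under that rule.

*The initial set.* In $\{0,1\}^n=Y\times\{0,1\}^2$, start from
$$(A\times\{00\})\ \cup\ (X\times\{10,01\})\ \cup\ (Y\times\{11\}).$$
By induction on the round, only the slow process runs while $(0,00)$ is healthy:

* A vertex $(y,10)$ or $(y,01)$ with $y\notin X$ has at most two infected neighbours. Indeed, $y$ has at most one neighbour in $X$, and has none if $y\in\bar A\setminus\{0\}$.
* A vertex $(y,00)$ with $y\in X$ has exactly two infected neighbours.
* Every other vertex $(y,00)$ has infected neighbours only in its own face $Y\times\{00\}$.

So $(0,00)$ is infected in round $\lambda$. In the next round $(0,10)$ and $(0,01)$ are infected, because $e_1\in X$. The faces $Y\times\{10\}$ and $Y\times\{01\}$ are adjacent to the full face $Y\times\{11\}$, so they fill up by the 2-neighbour rule. Then $Y\times\{00\}$ is adjacent to two full faces and contains an infected vertex, so it fills up too.

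Hence $\mathrm{Time}_3(n)\ge\lambda=\Omega(2^n/n)$.

### Upper bound

Suppose that a process lasts $\lambda$ rounds. Tracing backwards gives a path $z_1,\dots,z_\lambda$ with $z_i$ infected in round $i$. We count the $n\lambda$ pairs $(y,i)$ in which $y$ is adjacent to $z_i$.

For each $i$, at most $r-1$ neighbours of $z_i$ are infected by round $i-2$. A vertex $y$ is infected at most one round after its $r$-th neighbour on the path. So each $y$ lies in at most $r+2$ pairs $(y,i)$ in which $y$ is not infected by round $i-2$. Therefore
$$n\lambda\le(r-1)\lambda+(r+2)2^n,$$
and $\lambda=O_r(2^n/n)$. ∎
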